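\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{bm}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cU}{\mathcal U}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[A Short Proof for Almost-Everywhere Complex Phase Retrieval]
{A Short Proof That Almost-Everywhere Complex Phase Retrieval Needs $2d$ Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

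\begin{document}

\begin{abstract}
Consider $m\leq 2d-1$ vectors $\bm f_1,\ldots,\bm f_m$ in $\C^d$, where
$d\geq2$. Xu recently showed that the signals $\bm x$ which are determined,
up to a global phase, by the intensities
\[
    |\ip{\bm x}{\bm f_1}|^2,\ \ldots,\ |\ip{\bm x}{\bm f_m}|^2
\]
form a null set. That proof uses the mod-$2$ degree and the constant rank
theorem on complex projective space. We give a one-page proof from linear
algebra and Brouwer's fixed point theorem. One measurement is spent on fixing
the phase, and the nonnegativity of the others yields a second signal with
the same intensities, just as it yields a Perron eigenvector for a matrix.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Problem setup}

In phase retrieval one observes the moduli of finitely many linear
functionals of an unknown vector and tries to identify the vector. Such data
cannot detect multiplication by an element of the unit circle $\T\subset\C$.
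The object to be identified is therefore the orbit $[\bm x]:=\T\bm x$, a
point of $\cQ_d:=\C^d/\T$. A family $F=(\bm f_j)_{j=1}^m$ in $\C^d$ gives
the intensity map
\[
    \cM_F:\cQ_d\longrightarrow\R^m,
    \qquad
    \cM_F([\bm x]):=\bigl(|\ip{\bm x}{\bm f_j}|^2\bigr)_{j=1}^m,
\]
and the orbits that it identifies make up the set
\[
    \cU_F:=\bigl\{[\bm x]\in\cQ_d:
    \cM_F([\bm y])\neq\cM_F([\bm x])\text{ whenever }[\bm y]\neq[\bm x]\bigr\}.
\]

\begin{definition}
We call $F$ \emph{phase retrievable almost everywhere} (PR-ae) when the
complement of $\cU_F$ is a null set in $\cQ_d$.
\end{definition}

Xu \cite{Xu2026} proved that $\cU_F$ is itself a null set as soon as
$m\leq 2d-1$. Counting dimensions does not explain this when $m=2d-1$, since
$\cQ_d$ has real dimension $2d-1$. This note answers the following question.

\begin{center}
\textbf{Question:} Given $2d-1$ measurement vectors and a typical signal,\\
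is there a direct way to find a second signal with the same intensities?
\end{center}

\subsection{Related work}

The frame-theoretic study of the problem goes back to Balan, Casazza, and
Edidin \cite{BCE2006}. In $\R^d$ the smallest PR-ae families have $d+1$
vectors \cite{BCE2006,FMNW2014}. In $\C^d$ a generic family of $2d$ vectors
is PR-ae; see \cite{BCE2006} and \cite[Theorem~1.2]{HRWX2021}. Huang, Rong,
Wang, and Xu also excluded all families of at most $2d-2$ vectors and generic
families of $2d-1$ vectors \cite[Section~2 and Theorem~5.3]{HRWX2021}.

In the language of quantum tomography, Flammia, Silberfarb, and Caves
\cite{FSC2005} had earlier asserted that $2d-1$ outcomes never suffice. They
argued from the parity of a transversal intersection of ellipsoids, but the
argument was not generally accepted as a proof; see the accounts in
\cite{Mixon2015,Xu2026}.

The only complete proof for all families that we know is the one in
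\cite{Xu2026}. It divides the intensities by their sum to obtain a
real-analytic map $\CP^{d-1}\to\R^{2d-2}$, and shows that the differential
attains its maximal rank off a null set. Singleton fibers are then ruled out
by the mod-$2$ degree if that rank is $2d-2$, and by the constant rank
theorem if it is smaller. Finally the result is transferred back to $\cQ_d$.

Our proof borrows several ideas. The division into a full-rank case and a
rank-deficient case is that of \cite[Theorem~2.1]{HRWX2021} and
\cite{Xu2026}. Holding one linear measurement fixed is the usual link with
affine phase retrieval \cite{GSWX2018}, and ambiguous pairs of the form
$\bm u\pm\bm h$ are standard \cite{BCE2006,BCMN2014,HRWX2021}. Applying
Brouwer's theorem to a normalized nonnegative map of the simplex is the
classical route to the Perron--Frobenius theorem \cite{AH1935,DH1953}.
Rescaling an eigenvector of a quadratic map to solve a quadratic equation is
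familiar from the study of idempotents in real algebras \cite{KY1979,LT2014}.
Brouwer's theorem has also been used to solve quadratic systems near a known
solution \cite{DNT2017}. We have not seen these devices combined to prove the
bound $m\geq 2d$.

\subsection{Our contribution}

We give a new proof of the main theorem of \cite{Xu2026}.

\begin{theorem}[Main theorem; Xu \cite{Xu2026}]\label{thm:main}
Suppose that $d\geq2$ and $m\leq 2d-1$. For every family
$F=(\bm f_j)_{j=1}^m$ in $\C^d$, the set $\cU_F$ is null in $\cQ_d$. Hence no
such family is PR-ae.
\end{theorem}

The idea is to look for the second signal in the form $\bm x-\bm w$ with
$\bm w\perp\bm f_m$. This preserves the last intensity, and for typical
$\bm x$ it excludes every other point of the orbit $[\bm x]$. The remaining
conditions form a square system $q(\bm w)=L\bm w$, where $L$ is real-linear
and $q$ is quadratic with \emph{nonnegative} coordinates. When $L$ is
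invertible, a fixed point on a simplex provides a nonzero solution.

Brouwer's theorem is the only topological input. The construction needs no
projective space, degree, regular values, constant rank theorem, or analytic
geometry. Families that do not span $\C^d$ need no separate treatment.

Because generic families of $2d$ vectors are PR-ae
\cite[Theorem~1.2]{HRWX2021}, the threshold follows as in \cite{Xu2026}.

\begin{corollary}
For $d\geq2$, the smallest PR-ae families in $\C^d$ have $2d$ members.
\end{corollary}

\begin{remark}
Only the last measurement has to have rank one. The proof still works if the
others are replaced by $\bm x^*A_j\bm x$ with $A_j\succeq0$, because
$\bm h^*A_j\bm h=0$ forces $A_j\bm h=\bm 0$. A remark in \cite{Xu2026} notes
that the degree argument also covers positive semidefinite families with no
rank-one member. That variant lies outside Theorem~\ref{thm:main}, and we do
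not reprove it.
\end{remark}

\begin{remark}\label{rem:null}
As in \cite{Xu2026}, null sets in $\cQ_d$ are taken with respect to any
smooth positive density on $\cQ_d\setminus\{[\bm0]\}$, and the point
$[\bm 0]$ is null. On each set $\{x_k\neq0\}$, the map
$\bm x\mapsto([\bm x],x_k/|x_k|)$ is a diffeomorphism onto the product of an
open subset of $\cQ_d$ with $\T$. By Fubini's theorem, a subset of $\cQ_d$ is
therefore null whenever its preimage in $\C^d$ is Lebesgue null.
\end{remark}

\section{Preliminaries and an Auxiliary Result on Quadratic Maps}

A \emph{polynomial} on $\C^d$ will mean a real polynomial in the $2d$ real
coordinates. We rely on two textbook facts. The first is that a nonzero
polynomial vanishes only on a Lebesgue null set. The second is the following
theorem, which has an elementary proof by Sperner's lemma \cite{KKM1929}.

\begin{theorem}[Brouwer]
A continuous map from a simplex or a closed Euclidean ball into itself has a
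fixed point.
\end{theorem}

The next lemma says that $n$ intensities almost never determine $n$ real
unknowns.

\begin{lemma}\label{lem:second}
Let $n\geq1$, let $\bm f_1,\ldots,\bm f_n\in\C^d$, and put
$q(\bm x):=(|\ip{\bm x}{\bm f_j}|^2)_{j=1}^n$. Let $H\subset\C^d$ be a
subspace of real dimension $n$. Then for almost every $\bm x\in\C^d$ there is
a nonzero $\bm w\in H$ with $q(\bm x-\bm w)=q(\bm x)$.
\end{lemma}

\begin{proof}
For $\bm x\in\C^d$ and $\bm w\in H$, expanding the squares gives
\begin{equation}\label{eq:expand}
    q(\bm x\pm\bm w)=q(\bm x)\pm L_{\bm x}\bm w+q(\bm w),
    \qquad
    L_{\bm x}\bm w:=
    \Bigl(2\operatorname{Re}
    \bigl(\overline{\ip{\bm x}{\bm f_j}}\,\ip{\bm w}{\bm f_j}\bigr)\Bigr)_{j=1}^n .
\end{equation}
In a fixed real basis of $H$, the map $L_{\bm x}:H\to\R^n$ is an $n\times n$
matrix whose entries are polynomials in $\bm x$.

\smallskip
\emph{Case 1: $\det L_{\bm x}$ is not the zero polynomial.}
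Then $L_{\bm x}$ is invertible for almost every $\bm x$; fix such an $\bm x$.
If $\bm h\in H$ and $q(\bm h)=\bm 0$, then every $\ip{\bm h}{\bm f_j}$
vanishes, so $L_{\bm x}\bm h=\bm0$ and $\bm h=\bm 0$. Since the coordinates
of $q$ are nonnegative, it follows that
\[
    \bm t\longmapsto
    \frac{q(L_{\bm x}^{-1}\bm t)}{\norm{q(L_{\bm x}^{-1}\bm t)}_1}
\]
is a continuous map of the simplex
$\{\bm t\in\R^n:t_j\geq0,\ \sum_j t_j=1\}$ into itself. Let $\bm t$ be a
fixed point, so that $q(L_{\bm x}^{-1}\bm t)=\lambda\bm t$ with $\lambda>0$.
The nonzero vector $\bm w:=\lambda^{-1}L_{\bm x}^{-1}\bm t$ satisfies
\[
    q(\bm w)=\lambda^{-1}\bm t=L_{\bm x}\bm w,
\]
and \eqref{eq:expand} gives $q(\bm x-\bm w)=q(\bm x)$.

\smallskip
\emph{Case 2: $\det L_{\bm x}$ is the zero polynomial.}
Then the matrix has a nonzero kernel vector over the field of rational
functions. Clearing denominators, we obtain a polynomial map
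$\bm v:\C^d\to H$, not identically zero, with $L_{\bm u}\bm v(\bm u)=\bm0$
for all $\bm u\in\C^d$. Almost every $\bm x$ satisfies
$\bm v(\bm x)\neq\bm0$. Fix such an $\bm x$, and a closed ball centered at
$\bm x$ on which $\bm v$ has no zero. For small $\varepsilon>0$ the map
$\bm u\mapsto\bm x-\varepsilon\bm v(\bm u)$ sends this ball into itself, so
it has a fixed point $\bm u$ there. Put $\bm h:=\varepsilon\bm v(\bm u)$, a
nonzero vector of $H$. Then $\bm x=\bm u+\bm h$ and $L_{\bm u}\bm h=\bm0$, so
\eqref{eq:expand} gives
\[
    q(\bm x-2\bm h)=q(\bm u-\bm h)=q(\bm u+\bm h)=q(\bm x).
\]
Take $\bm w:=2\bm h$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Deleting zero vectors from $F$ does not change $\cU_F$, and appending vectors
can only enlarge it. We may thus assume that $m=2d-1$ and
$\bm f_m\neq\bm0$. The subspace $H:=\bm f_m^{\perp}$ has real dimension
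$2d-2=m-1\geq1$, so Lemma~\ref{lem:second} applies to $H$ and
$\bm f_1,\ldots,\bm f_{m-1}$. For almost every $\bm x\in\C^d$ it gives a
vector $\bm y=\bm x-\bm w\neq\bm x$ such that
\[
    |\ip{\bm y}{\bm f_j}|^2=|\ip{\bm x}{\bm f_j}|^2\quad(j<m),
    \qquad
    \ip{\bm y}{\bm f_m}=\ip{\bm x}{\bm f_m}.
\]
In particular $\cM_F([\bm y])=\cM_F([\bm x])$. Almost every $\bm x$ also has
$\ip{\bm x}{\bm f_m}\neq0$. For these $\bm x$, a relation $\bm y=\omega\bm x$
would force $\omega=1$, contrary to $\bm y\neq\bm x$; hence
$[\bm y]\neq[\bm x]$. Thus $[\bm x]\notin\cU_F$ for almost every
$\bm x\in\C^d$, and $\cU_F$ is null by Remark~\ref{rem:null}.
\end{proof}

\section{Conclusion}

The failure of $2d-1$ intensity measurements comes from two of their
properties: any nonzero one can be used to fix the global phase, and all of
them are nonnegative. The proof also says where a competing signal lies. Any
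nonzero member $\bm f_k$ of the family can play the role of $\bm f_m$, so
almost every signal has a competitor that shares all its intensities and even
the complex number $\ip{\bm x}{\bm f_k}$. It would be interesting to know
whether such a competitor can be computed efficiently.

\vspace{0.5cm}

\noindent\textbf{Statement on the Use of AI:}
The proof and the text of this note were produced by Claude, an AI system
made by Anthropic. They have not been refereed or formally verified.

\end{document}
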